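\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\PP}{\mathbf{P}^1}
\newcommand{\Circ}{\mathbf{S}^1}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title[Bi-Perron numbers and Coxeter trees]{Bi-Perron numbers with real or unimodular\\ Galois conjugates and Coxeter trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every bi-Perron number greater than~$30$ whose Galois conjugates are positive or unimodular is the spectral radius of the Coxeter transformation of a tree. It is also the stretch factor of a product of two multitwists along curves that intersect in the pattern of this tree. No power is needed. If negative conjugates are allowed, the same holds for every even power greater than~$30$. The proof rests on a description of all spectral radii of trees above~$31/\sqrt{30}\approx 5.66$.
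\end{abstract}

\maketitle

\section{Introduction}

\noindent
A geometric construction that produces algebraic numbers usually restricts their Galois conjugates, and one would like to know whether it imposes anything else. In this article, we show that for Coxeter transformations of trees, and for the pseudo-Anosov homeomorphisms attached to them, nothing else is imposed above an explicit absolute constant.
\medskip

\noindent
A real algebraic unit~$\lambda>1$ is \emph{bi-Perron} if its other Galois conjugates lie in the annulus~$\lambda^{-1}<|z|<\lambda$, with the possible exception of one of~$\pm\lambda^{-1}$. Fried~\cite{Fried} proved that pseudo-Anosov stretch factors are bi-Perron, and asked for a converse up to powers. Pankau~\cite{Pankau} obtained it for Salem numbers. Liechti and Pankau~\cite[Theorem~1]{LP} then proved that three conditions on a bi-Perron number are equivalent: its conjugates lie in~$\Circ\cup\R$; some power of it is a stretch factor in Thurston's construction; some power of it is the spectral radius of a bipartite Coxeter transformation of a diagram with simple edges. Their theorem gives no bound on the exponent and no control over the diagram. Our main result supplies both.

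\begin{thm}
\label{main}
Let~$\lambda$ be a bi-Perron number and let~$k$ be a positive integer with~$\lambda^k>30$. The following are equivalent.
\begin{enumerate}
\item[(a)] The Galois conjugates of~$\lambda$ lie in~$\Circ\cup\R$, and~$k$ is even if one of them is negative.
\item[(b)] The number~$\lambda^k$ is the stretch factor of the product of two right-handed multitwists along filling multicurves whose intersection graph is a tree.
\item[(c)] The number~$\lambda^k$ is the spectral radius of the Coxeter transformation of a tree with simple edges.
\end{enumerate}
\end{thm}

\noindent
For example, every Salem number greater than~$30$ is itself a stretch factor in Thurston's construction. Trees also appear in~\cite[Theorem~3]{LP}, but there~$\lambda^2$ is only shown to be an eigenvalue of the Coxeter transformation, and the authors point out that it need not be the spectral radius.
\medskip

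\noindent
For any bi-Perron number with conjugates in~$\Circ\cup\R$, Theorem~\ref{main} provides an exponent
\[ k\le 2+\frac{\log 30}{\log\lambda}. \]
This is optimal up to a constant factor. Indeed, by Leininger~\cite{Leininger} and McMullen~\cite{McMullen}, both (b) and~(c) force~$\lambda^k$ to be at least Lehmer's number~$1.176\ldots$, whereas~$\lambda$ can be arbitrarily close to~$1$. We have not determined the least constant that can replace~$30$. Known results show that it is at least the golden ratio~$\phi$.

\begin{prop}
The bi-Perron numbers with conjugates in~$\Circ\cup\R_{>0}$ that are not spectral radii of Coxeter transformations of trees with simple edges are dense in~$(1,\phi)$.
\end{prop}

\begin{proof}
By~\cite[Proposition~2]{LP}, bi-Perron numbers with conjugates in~$\Circ\cup\R_{>0}$ accumulate at~$1$. Their powers are of the same kind, so they are dense in~$(1,\infty)$. By Hoffman~\cite{Hoffman}, spectral radii of graphs have only countably many limit points below~$\sqrt{2+\sqrt5}$, so they are nowhere dense there. The map~$\lambda\mapsto\lambda^{1/2}+\lambda^{-1/2}$ sends~$(1,\phi)$ onto~$(2,\sqrt{2+\sqrt5})$, and we conclude by Lemma~\ref{dictionary} below.
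\end{proof}

\noindent
Theorem~\ref{main} is deduced from the following statement about adjacency matrices.

\begin{thm}
\label{trees}
For a real number~$\alpha>31/\sqrt{30}$, the following are equivalent.
\begin{enumerate}
\item[(a)] The number~$\alpha$ is an algebraic integer whose Galois conjugates lie in the interval~$[-\alpha,\alpha]$.
\item[(b)] The number~$\alpha$ is the spectral radius of a finite tree.
\end{enumerate}
\end{thm}

\noindent
Estes~\cite{Estes} showed that every totally real algebraic integer is an eigenvalue of a graph, and Salez~\cite{Salez} showed that the graph can be taken to be a tree. Neither result makes it the largest eigenvalue. Ding, Ge and Liu~\cite{DGL} characterised the spectral radii of graphs among quadratic integers and among numbers up to~$2$. Shearer~\cite{Shearer} showed that spectral radii of trees are dense above~$\sqrt{2+\sqrt5}$.
\medskip

\noindent
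Like Salez, we work with the rational function attached to a rooted tree. His proof uses vertices of large degree to form large integer multiples. This is not possible here, since a tree of spectral radius~$\alpha$ has degrees at most~$\alpha^2$. We show instead that, with bounded degree, the denominators and numerators of these functions fill arbitrarily large boxes of lattice points. The main tool is to attach a path to a tree and to root the result in two different places. We borrow two further ideas: Godsil's path trees~\cite{Godsil} provide the first box, and Shearer's greedy construction starts an approximation argument.
\medskip

\noindent
\textsc{Organisation}. Section~\ref{poly_sec} constructs the boxes over the ring of integer polynomials. Section~\ref{approx_sec} treats approximation at all Galois conjugates simultaneously. In Section~\ref{lattice_sec}, the two are combined to prove Theorem~\ref{trees}. Theorem~\ref{main} follows in Section~\ref{geom_sec}.

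\section{Rooted trees and integer polynomials}
\label{poly_sec}

\noindent
A \emph{rooted forest} is a finite, possibly empty, disjoint union of rooted trees. Given a rooted forest~$F$, let~$F^+$ be the tree obtained by joining a new root to all the roots of~$F$. We define odd rational functions~$p_F\in\Q(x)$ by
\[ p_\emptyset=0,\qquad p_{F\sqcup F'}=p_F+p_{F'},\qquad p_{F^+}=f(p_F),\qquad\text{where } f(y)=\frac1{x-y}. \]
A pair~$(s,t)\in\Z[x]^2$ is \emph{realisable} if~$t=p_Ts$ for a rooted tree~$T$ in which every vertex has at most~$30$ children. The goal of this section is the following result.

\begin{prop}
\label{patterns}
Let~$\Phi$ be a finite set of pairs~$(a,b)\in\Z[x]^2$ with~$a$ even and~$b$ odd. There is a pair~$e_0\in\Z[x]^2$ of the same parities such that all elements of~$e_0+\Phi$ are realisable.
\end{prop}

\noindent
Write~$x=z+z^{-1}$ and~$U_j=(z^j-z^{-j})/(z-z^{-1})$ for~$j\in\Z$. Thus~$U_{-j}=-U_j$, and the~$U_j$ with~$j\ge1$ form a basis of~$\Z[x]$. We use the standard identities
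\begin{gather*}
U_{m+1}U_j-U_mU_{j-1}=U_{j+m},\qquad U_iU_j-U_{i+1}U_{j-1}=U_{i-j+1},\\
U_mU_j=U_{j+m-1}+U_{j+m-3}+\dots+U_{j-m+1},\qquad f^m(y)=\frac{U_m-U_{m-1}y}{U_{m+1}-U_my},
\end{gather*}
where~$m\ge1$. In particular,~$U_m^2-U_{m+1}U_{m-1}=1$.
\medskip

\noindent
There are two ways of producing realisable pairs. Firstly, it is immediate from the definition that for~$0\le n\le 30$,
\begin{equation}
\label{join}
(s,t_1),\dots,(s,t_n)\text{ realisable}\quad\Longrightarrow\quad (xs-t_1-\dots-t_n,\,s)\text{ realisable}.
\end{equation}
Secondly, fix~$m\ge2$ and define linear forms in~$e=(s,t)$ by
\[ S(e)=U_{m+1}s-U_mt,\qquad A(e)=U_ms,\qquad B(e)=U_ms-U_{m-1}t. \]
If~$t=ys$, then
\begin{equation}
\label{tworoots}
A(e)=f\bigl(y+f^{m-1}(0)\bigr)\,S(e),\qquad B(e)=f^m(y)\,S(e).
\end{equation}
Geometrically, we attach a path with~$m$ vertices to the root, and take either its first or its last vertex as the new root. So if~$e$ is realisable, then so are~$(S(e),A(e))$ and~$(S(e),B(e))$. The two choices act very differently on the kernel of~$S$:
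\begin{equation}
\label{kernel}
S(e)=0,\quad A(e)=U_m^2,\quad B(e)=1\qquad\text{for } e=(U_m,U_{m+1}).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{patterns}]
Let~$V_k$ be the~$\Z$-span of the~$U_j$ with~$1\le j\le k$ and~$j\equiv k \pmod 2$. Let~$V_k(w)$ be the set of its elements with all coefficients in~$[0,w]$. We write~$R(k;w,w')$ for the assertion that some translate of~$V_k(w)\times V_{k+1}(w')$ in~$\Z[x]^2$ consists of realisable pairs.
\medskip

\noindent
\emph{Step 1. We have~$R(30;1,1)$.}
The matching polynomial of a loopless multigraph~$G$ satisfies~$\mu(\emptyset)=1$ and, for every vertex~$v$,
\[ \mu(G)=x\,\mu(G-v)-\sum_{\text{edges } vw}\mu(G-v-w). \]
By~\eqref{join} and induction, the pair~$(\mu(G),\mu(G-v))$ is realisable if~$v$ has degree at most~$30$ and all other vertices have degree at most~$31$. This is Godsil's path tree argument~\cite{Godsil}.

Let~$G$ consist of the path with vertices~$1,\dots,100$ and one more vertex, joined by~$31$ edges to vertices in the range~$35\le i\le 66$. Take~$v=1$. A path with~$n$ vertices has matching polynomial~$U_{n+1}$, so expanding at the extra vertex gives
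\[ (\mu(G),\mu(G-v))=x\,(U_{101},U_{100})-\sum E_i,\qquad E_i=U_{101-i}\,(U_i,U_{i-1}), \]
with one summand for each of the~$31$ edges. Now
\[ E_i-E_{102-i}=(U_{102-2i},0),\qquad E_i-E_{101-i}=(0,U_{2i-101}). \]
The module~$V_{30}\times V_{31}$ has~$15+16=31$ basis vectors, and each of them is one of these differences. Assign one edge to each basis vector, and let it end at either of the two corresponding vertices. The vertices of the path then have degree at most~$4$, and the~$2^{31}$ resulting pairs form a translate of~$V_{30}(1)\times V_{31}(1)$.
\medskip

\noindent
\emph{Step 2. If~$30w''\ge w+2w'$, then~$R(k+1;w',w'')$ implies~$R(k;w,w')$.}
Let~$(s_0,t_0)$ be the translation vector in the hypothesis, and let~$c\in V_{k+2}$ have all its coefficients equal to~$w$. For~$(a,b)\in V_k(w)\times V_{k+1}(w')$, the polynomial~$xb-a+c$ lies in~$V_{k+2}(w+2w')$, because~$xU_j=U_{j+1}+U_{j-1}$. It is therefore a sum of~$30$ elements~$b_i\in V_{k+2}(w'')$. Applying~\eqref{join} to the pairs~$(s_0+b,t_0+b_i)$ shows that~$(xs_0-30t_0-c+a,\,s_0+b)$ is realisable.
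\medskip

\noindent
\emph{Step 3. If~$k\ge31$, then~$R(k-6;510,510)$ implies~$R(k;1,1)$.}
We use the forms~$S,A,B$ with~$m=9$. Let~$\|P\|$ be the largest modulus of a coefficient of~$P$ in the basis~$(U_j)_{j\ge1}$. We have~$\|U_jU_n\|\le1$ for all~$j,n$. Since the coefficients of~$P$ are those of the Laurent polynomial~$(z-z^{-1})P$, we also have, for~$n\geq2$,
\[ \|U_nP\|\le n\|P\|,\qquad \|(x^2-4)U_nP\|\le4\|P\|. \]

Let~$a\in V_k$ and~$b=\sum b_jU_j\in V_{k+1}$ satisfy~$\|a\|,\|b\|\le1$. Everything we now construct depends linearly on~$(a,b)$. Put
\[ e^\circ=\sum b_j\,(U_{j-9},U_{j-10}). \]
Both entries of~$e^\circ$ have norm at most~$2$, and
\[ S(e^\circ)=b,\quad B(e^\circ)=\sum b_jU_{j-1},\quad A(e^\circ)=\sum b_j(U_{j-1}+U_{j-3}+\dots+U_{j-17}). \]
Consider
\[ g=xb-a-A(e^\circ)-B(e^\circ)=\sum b_jU_{j+1}-a-A(e^\circ)\in V_{k+2}, \]
and write~$g=\sum g_jU_j$. Then~$|g_j|\le20$ for all~$j$. Moreover~$|g_j|\le11$ for~$j\ge17$, since the negative indices in~$A(e^\circ)$ have modulus at most~$16$. Let~$J=\{k-12,k-10,\dots,k+2\}$, a set of eight integers that are all at least~$19$, and put
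\[ c'=(x^2-4)\sum_{j\in J}g_jU_{j-18},\qquad c''=g-c'U_9^2. \]
As~$(x^2-4)U_9^2=z^{18}-2+z^{-18}$, we have
\[ c''=\sum_{j\le k-14}g_jU_j+\sum_{j\in J}g_j\,(2U_{j-18}-U_{j-36}). \]
Both~$c'$ and~$c''$ lie in~$V_{k-14}$; here we use that~$|j-36|\le k-14$ for~$j\in J$, which holds since~$k\ge31$. Therefore
\[ e'=e^\circ+c'\,(U_9,U_{10}),\qquad e''=e^\circ+c''\,(U_9,U_{10}) \]
lie in~$V_{k-6}\times V_{k-5}$. By~\eqref{kernel},
\begin{equation}
\label{solved}
S(e')=S(e'')=b,\qquad A(e')+B(e'')=xb-a.
\end{equation}
For~$n\in\{9,10\}$, we have the estimates
\[ \|c'U_n\|\le4\cdot11=44,\qquad \|c''U_n\|\le10\cdot20+8\cdot3\cdot11=464. \]

Now let~$(a,b)$ range over~$V_k(1)\times V_{k+1}(1)$. A linear form that is bounded by~$M$ on vectors with entries in~$\{0,\pm1\}$ maps the vectors with entries in~$\{0,1\}$ into an interval of length at most~$M$ that contains~$0$. As~$2+44+464=510$, all the resulting pairs~$e'$ and~$e''$ lie in a single translate of~$V_{k-6}(510)\times V_{k-5}(510)$. By hypothesis, there is a pair~$e_0$ such that all~$e_0+e'$ and~$e_0+e''$ are realisable. By~\eqref{tworoots}, \eqref{solved} and~\eqref{join}, so is
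\[ \bigl(xS(e_0)-A(e_0)-B(e_0)+a,\ S(e_0)+b\bigr). \]

\noindent
\emph{Step 4. Conclusion.}
Let~$k\ge31$ and assume~$R(k-1;1,1)$. Five applications of Step~2 give successively
\begin{gather*}
R(k-2;4,1),\qquad R(k-3;21,4),\qquad R(k-4;51,21),\\
R(k-5;510,51),\qquad R(k-6;510,510),
\end{gather*}
and Step~3 gives~$R(k;1,1)$. By Step~1, this holds for all~$k\ge30$. Two applications of Step~2 show that~$R(k+2;w,w)$ implies~$R(k;2w,2w)$. Hence~$R(k;w,w)$ holds for all~$k\ge30$ and all~$w$.

We may assume that~$\Phi$ contains~$(0,0)$ and~$(0,x)$. For large~$w$ and large odd~$k$, it lies in a translate of~$V_k(w)\times V_{k+1}(w)$. This yields~$e_0=(s_0,t_0)$. Finally,~$t_0=ps_0$ and~$t_0+x=p's_0$ with~$p,p'$ odd, so~$s_0=x/(p'-p)$ is even and~$t_0$ is odd.
\end{proof}

\section{Approximation at all Galois conjugates}
\label{approx_sec}

\noindent
For~$\theta>0$, the \emph{$\theta$-admissible} forests form the smallest class that contains~$\emptyset$, is closed under disjoint unions, and contains~$F^+$ whenever it contains~$F$ and~$p_F(\theta)<\theta$. By induction, a~$\theta$-admissible forest~$F$ is~$\theta'$-admissible for all~$\theta'\ge\theta$, with~$0\le p_F(\theta')\le p_F(\theta)$.

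\begin{lem}
\label{radius}
If~$F$ is~$\theta$-admissible and~$p_F(\theta)=\theta$, then the tree~$F^+$ has spectral radius~$\theta$.
\end{lem}

\begin{proof}
Give the root the value~$1$. Give every other vertex~$v$ the value of its parent times~$p_T(\theta)>0$, where~$T$ is the subtree rooted at~$v$. This is a positive eigenvector for the eigenvalue~$\theta$.
\end{proof}

\noindent
The next lemma is a simple case of Shearer's construction~\cite{Shearer}.

\begin{lem}
\label{greedy}
Let~$\theta=q+q^{-1}\ge\sqrt8$ with~$q>1$. The numbers~$p_F(\theta)$, for~$\theta$-admissible~$F$, approximate every point of~$[q^{-1},\infty)$.
\end{lem}

\begin{proof}
Put~$b=q^{-1}+\theta^{-1}<1$. Given~$y_0>q^{-1}$, define~$y_n>q^{-1}$ recursively by
\[ y_n=\frac{k_n}\theta+\frac1{\theta-y_{n+1}}, \]
where~$k_n\ge0$ is the integer with~$y_n-k_n/\theta\in(q^{-1},b]$. Replace~$y_N$ by~$y_N'=0$ and compute~$y'_{N-1},\dots,y'_0$ by the same formula. Then~$0\le y_n'\le y_n$. Since a single vertex has value~$1/\theta$, each~$y_n'$ is the value of an admissible forest. Moreover,~$y_n-y_n'\le b^2(y_{n+1}-y_{n+1}')$, so~$y_0-y_0'\le b^{2N}\theta$.
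\end{proof}

\noindent
From now until the end of Section~\ref{lattice_sec}, we fix~$\alpha>31/\sqrt{30}$ satisfying condition~(a) of Theorem~\ref{trees}. We write~$\alpha=q+q^{-1}$ with~$q>\sqrt{30}$. Let~$K=\Q(\alpha^2)$, let~$\cO$ be its ring of integers and let~$d$ be its degree. The conjugates of~$\alpha^2$ are~$\theta_1^2,\dots,\theta_d^2$, where~$\theta_1=\alpha$ and~$\theta_2,\dots,\theta_d$ are distinct numbers in~$(0,\alpha)$.

To keep track of parities, let~$\xi$ be the class of~$x$ in~$K[x]/(x^2-\alpha^2)$. The~$i$-th embedding of~$K$ extends to this ring by~$\xi\mapsto\theta_i$, and we denote it by~$y\mapsto y_i$. In this way, each of~$K$ and~$K\xi$ embeds in~$\R^d$, with~$\cO$ and~$\cO\xi$ as lattices. All operations on~$\R^d$ are taken coordinatewise, and~$|\cdot|$ denotes the maximum norm. We now let~$f$ be the map~$y\mapsto1/(\xi-y)$. It acts on~$(\PP)^d$, where~$\PP=\R\cup\{\infty\}$, by the M\"obius maps~$f_i(y)=1/(\theta_i-y)$.

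If~$F$ is~$\alpha$-admissible, then~$p_F(x)/x$ is a rational function of~$x^2$ with no pole at~$\alpha^2$, hence none at its conjugates. So we can define
\[ \cP=\{p_F(\xi): F\text{ is $\alpha$-admissible}\}\subset K\xi,\qquad \cQ=\{p\in\cP:p_1\le1\}. \]
The set~$\cP$ is closed under addition, and contains~$f(p)$ whenever~$p\in\cP$ and~$p_1<\alpha$. The set~$\cQ$ contains~$0$ and is closed under~$(p,p')\mapsto f(p+p')$, in particular under~$f$. By Lemma~\ref{radius}, our aim is to show that~$\xi\in\cP$.

\begin{prop}
\label{density}
The closure of~$\cP$ in~$\R^d$ contains~$[\frac12,\infty)\times\R^{d-1}$.
\end{prop}

\begin{proof}
\emph{Step 1. For each~$i\ge2$, the~$i$-th coordinates of~$\cQ$ are dense in~$\PP$.}
Suppose first that~$\theta_i^2<8$. The map~$p\mapsto f(2p)$ preserves~$\cQ$. It acts on the~$i$-th coordinate as an elliptic M\"obius map, whose squared trace divided by its determinant is~$\theta_i^2/2$. If this map had finite order, all conjugates of~$\theta_i^2/2$ would lie in~$[0,4]$. But~$\alpha^2/2>4$. So the orbit of~$0$ is dense.

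Suppose now that~$\theta_i=q_i+q_i^{-1}\ge\sqrt8$ with~$1<q_i<q$, and fix~$c\in(q_i,q)$. The map~$f_1$ preserves~$[0,c]$, and its iterates converge uniformly to~$q^{-1}$ there. For any real~$y\ne q_i^{-1}$, the points~$f_i^{-n}(y)$ converge to~$q_i$. Fix a large~$n$. By Lemma~\ref{greedy}, we can approximate~$f_i^{-n}(y)$ by a value~$p_F(\theta_i)<c$ with~$F$ being~$\theta_i$-admissible. Then~$F$ is~$\alpha$-admissible and~$p_F(\alpha)<c$. Hence~$f^n(p_F(\xi))$ lies in~$\cQ$, and its~$i$-th coordinate approximates~$y$.
\medskip

\noindent
\emph{Step 2. The projection of~$\cQ$ to the last~$d-1$ coordinates is dense.}
Otherwise, choose a minimal set~$J\subset\{2,\dots,d\}$ such that the closure~$X$ of the projection of~$\cQ$ to~$(\PP)^J$ is a proper subset. By Step~1,~$|J|\ge2$. By minimality and compactness,~$X$ projects onto~$(\PP)^{J\setminus\{i\}}$ for each~$i\in J$. It contains~$f(y+w)$ whenever~$y,w\in X$ have no infinite coordinate in common.

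We claim that no point of~$X$ has exactly one infinite coordinate. Suppose that~$w\in X$ has~$w_j=\infty$ and no other infinite coordinate. The points~$f(p+w)$, for~$p\in\cQ$, show that~$X$ contains~$\{0\}\times(\PP)^{J\setminus\{j\}}$. Adding points of~$\cQ$ once more and applying~$f$, we see that~$X$ contains~$\{f_j(p_j)\}\times(\PP)^{J\setminus\{j\}}$ for all~$p\in\cQ$. By Step~1,~$X$ is everything, a contradiction.

Put~$X_0=X\cap\R^J$ and fix~$i\in J$. By the claim, a point of~$X$ that is finite outside the coordinate~$i$ lies in~$X_0$. Suppose that~$y,y'\in X_0$ agree outside~$i$. Choose~$j\in J\setminus\{i\}$ and~$w\in X_0$ with~$y_j+w_j=\theta_j$ and~$y_l+w_l\ne\theta_l$ for~$l\ne i,j$. The claim, applied to~$f(y+w)$ and~$f(y'+w)$, gives~$y_i+w_i=\theta_i=y_i'+w_i$. So~$y=y'$. Thus~$X_0$ is the graph of a function on~$\R^{J\setminus\{i\}}$, which is continuous since~$X$ is compact.

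This function is additive. Indeed, let~$y,w\in X_0$ satisfy~$y_l+w_l\ne\theta_l$ for all~$l\ne i$, and let~$v\in X_0$ agree with~$y+w$ outside~$i$. Then~$f(v)$ and~$f(y+w)$ lie in~$X$, and are finite and equal outside~$i$. So they are equal, and~$v=y+w$. The remaining pairs~$y,w$ are covered by continuity.

Hence~$X_0$ is a linear hyperplane. As~$i$ was arbitrary, its equation has no zero coefficient. It follows that~$X_0$ contains a point~$y$ with~$y_j=\theta_j$ for exactly one~$j$. This is clear if~$|J|\ge3$. If~$J=\{i,j\}$, then~$X_0$ contains~$f(0)=(\theta_i^{-1},\theta_j^{-1})$ and we take~$y=(\theta_j^2/\theta_i,\theta_j)$. The point~$f(y)$ contradicts the claim.
\medskip

\noindent
\emph{Step 3. Conclusion.}
The set~$f^n(\cQ)$ also has dense projection to the last~$d-1$ coordinates, and its first coordinates tend uniformly to~$q^{-1}$. So the closure of~$\cP$ contains~$\{q^{-1}\}\times\R^{d-1}$. Adding the forests of Lemma~\ref{greedy} for~$\theta=\alpha$, we obtain~$[2q^{-1},\infty)\times\R^{d-1}$, and~$2q^{-1}<\frac12$.
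\end{proof}

\noindent
We need a quantitative version. Let~$\Lambda=\cO\times\cO\xi$, a lattice in~$(\R^2)^d$. The \emph{height}~$h(y)$ of~$y\in K\xi\cup\{\infty\}$ is the least norm of a nonzero pair~$(s,t)\in\Lambda$ with~$t/s=y$. The maps~$f$,~$f^{-1}$ and~$y\mapsto c\pm y$, for fixed~$c\in K\xi$, are induced by injective endomorphisms of~$\Lambda$. For instance,~$f$ is induced by~$(s,t)\mapsto(\xi^2s-\xi t,\xi s)$. So each of them multiplies heights by at most a constant.

\begin{lem}
\label{quantitative}
For every~$R>0$ there are constants~$C$ and~$n$ with the following property. For all~$y\in[1,\alpha]\times[-R,R]^{d-1}$ and~$\varepsilon\in(0,1)$, there is~$p\in\cP$ with~$|p-y|\le\varepsilon$ and~$h(p)\le C\varepsilon^{-n}$.
\end{lem}

\begin{proof}
We may assume~$R\ge\alpha+4$. Put~$D=[1,\alpha]\times[-R,R]^{d-1}$. By Proposition~\ref{density} and compactness, there is a finite set~$\cP'\subset\cP$ such that every~$y\in D$ is within~$\frac12$ of a point of~$\cP'$, and also satisfies~$y-c\in[\frac14,\frac12]^d$ for some~$c\in\cP'$. Then~$y=c+f(y')$ with~$\xi-y'\in[2,4]^d$, and~$y'\in D$ since~$\alpha>5$. If~$p'\in\cP$ is within~$\eta\le\frac12$ of~$y'$, then~$c+f(p')$ lies in~$\cP$ and is within~$\eta/3$ of~$y$. By induction on~$k$, every point of~$D$ is within~$3^{-k}/2$ of an element of~$\cP$ of height at most~$C_0^{k+1}$, for a constant~$C_0$.
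\end{proof}

\section{Boxes of lattice points}
\label{lattice_sec}

\noindent
Call a pair~$(s,t)\in\Lambda$ \emph{good} if~$t=ps$ for some~$p\in\cQ$. For a centre~$e\in(\R^2)^d$ and radii~$r\in\R_{>0}^d$, consider the \emph{box} of all~$e'$ with~$|e_i'-e_i|\le r_i$ for every~$i$. We call it \emph{good} if all its points in~$\Lambda$ are good. Its \emph{volume} and its \emph{eccentricity} are
\[ v=\prod_i r_i,\qquad E=\max\Bigl(1,\max_i\frac{|e_i|}{r_i}\Bigr). \]
Multiplication by a suitable unit makes the sides of any product of intervals comparable, by Dirichlet's unit theorem. This gives the following standard fact.
\begin{enumerate}
\item[$(*)$] There is a constant~$c_K$ such that every product of intervals in~$\R^d$ of measure at least~$c_K$ contains nonzero points of~$\cO$ and of~$\cO\xi$.
\end{enumerate}

\begin{lem}
\label{largeboxes}
There are good boxes of arbitrarily large volume.
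\end{lem}

\begin{proof}
We subdivide the trees of Section~\ref{poly_sec}. In this proof,~$U_j$ stands for~$U_j(\xi)$. For odd~$\ell$, put
\[ \beta=\xi U_\ell-31U_{\ell-1}\in\cO\xi. \]
As~$\ell\to\infty$, we have~$\beta_1/U_\ell(\alpha)\to\alpha-31/q=(q^2-30)/q>0$, whereas~$\beta_i/U_\ell(\alpha)\to0$ for~$i\ge2$. Fix~$\ell\ge3$ so large that~$\beta_1\ge31$ and~$\beta_1>|\beta_i|$ for all~$i\ge2$. Then~$\Q(\beta^2)=K$.

Let~$T$ be a rooted tree in which every vertex has at most~$30$ children. By induction,~$T$ is~$\beta_1$-admissible and~$p_T(\beta_1)\le1$. Put~$\pi(y)=(U_{\ell-1}+y)/U_\ell$, so that~$\pi(0)=f^{\ell-1}(0)\in\cQ$. We show by induction that~$\pi(p_T(\beta))\in\cQ$. Write~$T=F^+$. Let~$w\in\cP$ be the sum of~$30$ terms: one term~$\pi(p_{T'}(\beta))$ for each component~$T'$ of~$F$, and the others equal to~$\pi(0)$. Then
\[ U_{\ell+1}-U_\ell w=\beta-p_F(\beta), \]
which has positive first coordinate. Since~$U_{j+1}(\alpha)/U_j(\alpha)$ decreases with~$j$, the first coordinate of~$U_{j+1}-U_jw$ is positive for~$0\le j\le\ell$. Hence~$f(w),\dots,f^\ell(w)$ all lie in~$\cP$. Finally,
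\[ f^\ell(w)=\pi\Bigl(\frac1{U_{\ell+1}-U_\ell w}\Bigr)=\pi(p_T(\beta)), \]
and the first coordinate of this element is at most~$(U_{\ell-1}(\alpha)+1)/U_\ell(\alpha)\le1$.

Now consider the additive map
\[ (s,t)\longmapsto\bigl(U_\ell\,s(\beta),\ U_{\ell-1}\,s(\beta)+t(\beta)\bigr)\in\Lambda \]
on pairs of integer polynomials with~$s$ even and~$t$ odd. We have just shown that it sends realisable pairs to good pairs. Its image~$\Lambda'$ has finite index in~$\Lambda$, say~$M\Lambda\subset\Lambda'$ for a positive integer~$M$. By Proposition~\ref{patterns}, there are arbitrarily large balls in which all points of~$\Lambda'$ are good. Dividing by~$M$ gives the result.
\end{proof}

\noindent
We have no useful bound on the eccentricity of these boxes. The next proposition remedies this, again by rooting a path at either end.

\begin{prop}
\label{amplify}
For every~$n$, there are good boxes with~$v/E^n$ arbitrarily large.
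\end{prop}

\begin{proof}
In this proof, the constants~$C$ and~$\delta$, and those implied by~$O(\cdot)$, depend only on~$\alpha$. If~$\theta_i=2\cos\varphi_i<2$, then~$\varphi_i/\pi$ is irrational, because~$\theta_i^2$ is conjugate to~$\alpha^2>4$. By equidistribution, there are infinitely many even~$m$ with~$|\sin m\varphi_i|\ge1/(2d)$ for all such~$i$. For these~$m$, put
\[ u=U_m(\xi)\in\cO\xi,\qquad u^\pm=U_{m\pm1}(\xi)\in\cO,\qquad N=\prod_i|u_i|. \]
Then~$u_i^\pm=O(|u_i|)$ and~$1=O(|u_i|)$ for all~$i$, and~$N\to\infty$ as~$m\to\infty$.

We evaluate the forms~$S,A,B$ at~$\xi$. If~$e',e''\in\Lambda$ are good and~$S(e')=S(e'')$, then
\begin{equation}
\label{newpair}
\bigl(S(e'),\,A(e')+B(e'')\bigr)\ \text{ is good}.
\end{equation}
Indeed, the two ratios in~\eqref{tworoots} lie in~$\cP$ and have first coordinates at most~$1/(\alpha-2)$, so their sum lies in~$\cQ$.

Take a good box with centre~$e$, radii~$r$ and volume~$v\ge CN^3$. We claim that, for small~$\delta$ and large~$C$, the box with centre~$(S(e),A(e)+B(e))$ and radii~$\delta|u_i|r_i$ is good. Let~$(\sigma,\tau)\in\Lambda$ lie in this new box. The solutions of~$S(\cdot)=\sigma$ are the points
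\[ e(\omega)=(u\omega-u^-\sigma,\ u^+\omega-u\sigma),\qquad\omega\in\R^d, \]
and they satisfy~$B(e(\omega))=\omega$ and~$A(e(\omega))=u^2\omega-uu^-\sigma$. One of them is
\[ e(\omega^\circ)=e-\bigl(0,(\sigma-S(e))/u\bigr), \]
which is within~$\delta r_i$ of~$e$ in the~$i$-th coordinate. By~$(*)$ and the assumption on~$v$, there is an~$\omega\in\cO\xi$ with
\[ \omega\equiv\tau+uu^-\sigma\pmod{u^2\cO\xi},\qquad|\omega_i-\omega_i^\circ|\le\delta r_i/|u_i|\quad\text{for all }i. \]
Put~$e''=e(\omega)\in\Lambda$. Then~$e''_i-e_i=O(\delta r_i)$. By the congruence,
\[ c=\bigl(\tau-A(e'')-B(e'')\bigr)/u^2 \]
lies in~$\cO\xi$. Its numerator is~$O(\delta|u_i|r_i)$ in the~$i$-th coordinate, so~$c_i=O(\delta r_i/|u_i|)$. Therefore~$e'=e''+c\,(u,u^+)$ lies in~$\Lambda$ and satisfies~$e'_i-e_i=O(\delta r_i)$. For small~$\delta$, both~$e'$ and~$e''$ lie in the original box, so they are good. By~\eqref{kernel}, we have~$S(e')=S(e'')=\sigma$ and~$A(e')+B(e'')=\tau$. The claim follows from~\eqref{newpair}.

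The new box has volume~$\delta^dNv$ and, after enlarging~$C$, eccentricity at most~$CE$. Choose~$m$ so large that~$\delta^dN>2C^n$. Start with a box provided by Lemma~\ref{largeboxes} and iterate. The volume increases, and~$v/E^n$ at least doubles at each step.
\end{proof}

\subsection*{Proof of Theorem~\ref{trees}}
\emph{(b) implies (a)}: The conjugates of~$\alpha$ are eigenvalues of the adjacency matrix, which is a symmetric integer matrix.
\medskip

\noindent
\emph{(a) implies (b)}: For~$j\ge1$, the point~$f^j(\infty)=f^{j-1}(0)\in\cP$ has finite coordinates. So for each~$i$, the points~$f_i^{-j}(\infty)$ with~$0\le j\le d$ are distinct. Choose~$R$ such that, for each~$i$, the~$d+1$ sets~$\{y\in\PP:|f_i^j(y)|>R\}$ are disjoint. Then every~$y\in(\PP)^d$ satisfies~$|f^j(y)|\le R$ for some~$j\le d$. Let~$n$ be the exponent of Lemma~\ref{quantitative} for the bound~$R+\alpha$.

By Proposition~\ref{amplify}, there is a good box with~$v/E^{nd}$ as large as we like. By~$(*)$, we may halve its radii and move its centre to a point~$e=(s,t)\in\Lambda$ with~$s\ne0$; this changes~$v$ and~$E$ by bounded factors. Then~$y=t/s$ lies in~$\cQ$. Choose~$j\le d$ with~$|f^j(y)|\le R$. The first coordinate of~$\xi-f^j(y)$ lies in~$[\alpha-1,\alpha]$. So for a small constant~$\varepsilon$, Lemma~\ref{quantitative} provides~$p\in\cP$ with
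\[ |\xi-p-f^j(y)|\le\varepsilon/E,\qquad h(p)=O(E^n). \]
Put~$y'=f^{-j}(\xi-p)$. It is represented by a nonzero pair~$g\in\Lambda$ of norm~$h(y')=O(E^n)$.

M\"obius maps are Lipschitz for the angular metric on~$\PP$. Hence the angle between the lines~$\R g_i$ and~$\R e_i$ is at most a constant times~$\varepsilon/E$. As~$|e_i|\le Er_i$, we can fix~$\varepsilon$, depending only on~$\alpha$, so that~$\R g_i$ passes within~$r_i/2$ of~$e_i$ for every~$i$. The real numbers~$c_i$ with~$|c_ig_i-e_i|\le r_i$ then form an interval of length at least~$r_i/h(y')$. The product of these lengths is at least~$v/h(y')^d$, which exceeds~$c_K$ if~$v/E^{nd}$ is large enough. By~$(*)$, the box contains~$cg$ for some nonzero~$c\in\cO$.

The pair~$cg$ is good and nonzero, so~$y'\in\cQ$. Therefore~$\xi=f^j(y')+p$ lies in~$\cP$, and Lemma~\ref{radius} yields a tree with spectral radius~$\alpha$. \qed

\section{Coxeter transformations and Thurston's construction}
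\label{geom_sec}

\noindent
A tree, read as a Coxeter diagram with simple edges, has a Coxeter transformation that is well defined up to conjugacy. It is also the intersection graph of two multicurves that fill a closed oriented surface: the vertices are the components, and two components meet once if they are adjacent and are disjoint otherwise. Such a surface is obtained by plumbing annuli and capping off the boundary, see~\cite[Section~3.2]{LP}. The next lemma collects what we need about these two objects. It follows from the proof of~\cite[Proposition~5.3]{McMullen} and from Thurston's construction~\cite{Thurston}; compare~\cite[Section~3]{LP}.

\begin{lem}
\label{dictionary}
For a tree~$\Gamma$ and a real number~$\nu>1$, the following are equivalent.
\begin{enumerate}
\item The adjacency matrix of~$\Gamma$ has spectral radius~$\nu^{1/2}+\nu^{-1/2}$.
\item The Coxeter transformation of~$\Gamma$ has spectral radius~$\nu$.
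\item The product of the right-handed multitwists along two filling multicurves with intersection graph~$\Gamma$ is pseudo-Anosov with stretch factor~$\nu$.
\end{enumerate}
\end{lem}

\subsection*{Proof of Theorem~\ref{main}}
Conditions (b) and~(c) are equivalent by Lemma~\ref{dictionary}.
\medskip

\noindent
\emph{(a) implies (c)}: Put~$\nu=\lambda^k$ and~$\alpha=\nu^{1/2}+\nu^{-1/2}$. Since~$\nu>30$, we have~$\alpha>31/\sqrt{30}$. Since~$\nu$ is a unit,~$\alpha$ is an algebraic integer. Every conjugate~$\nu'$ of~$\nu$ is the~$k$-th power of a conjugate of~$\lambda$, so it lies in~$\Circ\cup[\nu^{-1},\nu]$. The conjugates of~$\alpha^2$ are of the form~$\nu'+1/\nu'+2$, and therefore lie in~$[0,\alpha^2]$. Thus the conjugates of~$\alpha$ lie in~$[-\alpha,\alpha]$. By Theorem~\ref{trees},~$\alpha$ is the spectral radius of a tree, and Lemma~\ref{dictionary} applies.
\medskip

\noindent
\emph{(c) implies (a)}: By~\cite[Theorem~1]{LP}, the conjugates of~$\lambda$ lie in~$\Circ\cup\R$. By A'Campo~\cite{ACampo}, the eigenvalues of the Coxeter transformation of a tree lie in~$\Circ\cup\R_{>0}$. These eigenvalues include all conjugates of~$\lambda^k$. If~$k$ were odd and~$\lambda$ had a negative conjugate, then~$\lambda^k$ would have a negative conjugate, necessarily different from~$-1$. This is a contradiction. \qed

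\end{document}
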